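\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{geometry,amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\End}{End}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{On the Kaneko--Zagier correspondence at rational values of $s$ and $t$}
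\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11J72.}
\keywords{finite multiple zeta values, $(s,t)$-adic symmetric multiple zeta values, linear independence}
\begin{document}
\begin{abstract}
The $(s,t)$-adic symmetric multiple zeta values of Hirose and Kawamura are Taylor series of analytic functions. We compare the values of these functions at rational points with multiple harmonic sums modulo $p$ taken between the residues of $s$ and $t$. At the origin this comparison is the Kaneko--Zagier conjecture. We prove that, in any bounded weight, it is an isomorphism at almost all rational points of the lines $(s,t)=(ux,-vx)$, for integers $u,v\ge0$. On both sides the harmonic and reversal relations are the only relations, which gives the exact dimensions. The origin itself is not covered.
\end{abstract}
\maketitle

\section{Introduction}
An \emph{index} is a tuple $\bk=(k_1,\ldots,k_r)$ of positive integers, possibly empty, and its \emph{weight} is $\wt(\bk)\coloneqq k_1+\cdots+k_r$. We write
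\[\bk_{[i]}\coloneqq(k_1,\ldots,k_i),\qquad\bk^{[i]}\coloneqq(k_{i+1},\ldots,k_r),\qquad\overleftarrow{\bk}\coloneqq(k_r,\ldots,k_1).\]
Let $\cR$ be the $\bbQ$-vector space with the indices as a basis. It is an algebra under the harmonic product $\ast$, graded by weight. Put $\cA\coloneqq\prod_p\bbF_p\big/\bigoplus_p\bbF_p$.

Kaneko and Zagier \cite{kz} conjectured that the finite multiple zeta values in $\cA$ satisfy exactly the same relations as the symmetric multiple zeta values modulo $\zeta(2)$. The symmetric values were lifted to power series in $t$ by Jarossay \cite{jarossay} and Ono--Seki--Yamamoto \cite{osy}, and to power series in $s$ and $t$ by Hirose--Kawamura \cite{hk}. In those papers $s$ and $t$ are formal variables, which correspond to multiples of $p$ on the finite side. Here we give them rational values.

\begin{Def}\label{def}
Let $\bk=(k_1,\ldots,k_r)$ be an index.
\begin{enumerate}[\rm(1)]
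\item Put $\zeta^{(s)}_L(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r\le L}\prod_i(n_i+s)^{-k_i}$. For real numbers $s\ge0\ge t$, define
\[\zeta^{s,t}_{\cS}(\bk)\coloneqq\lim_{L\to\infty}\sum_{i=0}^r(-1)^{\wt(\bk^{[i]})}\zeta^{(s)}_L(\bk_{[i]})\,\zeta^{(-t)}_L(\overleftarrow{\bk^{[i]}})\in\bbR.\]
\item For $s,t\in\bbQ$ and a large prime $p$, let $s_p\in\{0,\ldots,p-1\}$ and $t_p\in\{1,\ldots,p\}$ be congruent to $s$ and $t$. Define $\zeta^{s,t}_{\cA}(\bk)\in\cA$ to have $p$-component
\[\sum_{s_p<n_1<\cdots<n_r<t_p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\quad(s_p<t_p),\qquad
(-1)^r\sum_{s_p\ge n_1\ge\cdots\ge n_r\ge t_p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\quad(s_p\ge t_p).\]
\end{enumerate}
\end{Def}
The second sum in (2) is the usual convention for a nested sum over a reversed range. The Taylor series of $\zeta_{\cS}^{s,t}(\bk)$ at the origin is the $(s,t)$-adic value of \cite{hk} before reduction modulo $\zeta(2)$ (Remark \ref{taylor}). At $(s,t)=(0,0)$ we recover the symmetric and finite multiple zeta values.

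For $\bullet\in\{\cA,\cS\}$ the values satisfy the \emph{harmonic} and \emph{reversal} relations
\begin{equation}\label{relations}
\zeta^{s,t}_\bullet(\bk\ast\bl)=\zeta^{s,t}_\bullet(\bk)\zeta^{s,t}_\bullet(\bl),\qquad
\zeta^{s,t}_\bullet(\bk)=(-1)^{\wt(\bk)}\zeta^{-t,-s}_\bullet(\overleftarrow{\bk}).
\end{equation}
Fix an integer $q\ge1$. We treat the $q+1$ points
\[(s,t)=(ux,(u-q)x)\qquad(0\le u\le q)\]
together. They lie on the lines $(a\tau,(a+1)\tau)$ of \cite[Section 7]{hk}, with $a=-u/q$. Let $\cR_q\coloneqq\cR^{\otimes(q+1)}$, graded by total weight, and let $\bk_{(u)}$ denote $\bk$ placed in the $u$-th factor. Let $\cJ_q$ be the ideal generated by all $\bk_{(u)}-(-1)^{\wt(\bk)}\overleftarrow{\bk}_{(q-u)}$, and let $\cR_{q,w}$ be the part of $\cR_q/\cJ_q$ of weight at most $w$. By \eqref{relations}, the rule $\bk_{(u)}\mapsto\zeta_\bullet^{ux,(u-q)x}(\bk)$ defines algebra homomorphisms
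\[Z^x_{\cA}\colon\cR_q/\cJ_q\to\cA\quad(x\in\bbQ),\qquad Z^x_{\cS}\colon\cR_q/\cJ_q\to\bbR\quad(x\ge0).\]
We prove the following.

\begin{Thm}[Finite side]\label{finite}
For all $q,w\ge1$ there is $N_0$ such that $Z^x_{\cA}$ is injective on $\cR_{q,w}$ for every rational number $x$ whose denominator is at least $N_0$.
\end{Thm}

\begin{Thm}[Symmetric side]\label{symmetric}
For all $q,w,d\ge1$ there are $c,C>0$ with the following property. Let $E\subset\bbR$ be a $\bbQ$-subspace of dimension $d$ and let $N\ge1$. Then the map
\[E\otimes\cR_{q,w}\to\bbR,\qquad\theta\otimes f\mapsto\theta Z^x_{\cS}(f)\]
is injective for all but at most $CN^{1-c}$ of the points $x\in\{0,1/N,\ldots,(N-1)/N\}$.
\end{Thm}

\begin{Thm}[Kaneko--Zagier correspondence]\label{main}
For all $q,w\ge1$ there is $c>0$ such that the following holds for all but $O(N^{1-c})$ of the points $x\in\{0,1/N,\ldots,(N-1)/N\}$. A polynomial relation over $\bbQ$ of weight at most $w$ holds among the values $\zeta_{\cA}^{ux,(u-q)x}(\bk)$ if and only if it holds among the values $\zeta_{\cS}^{ux,(u-q)x}(\bk)$, and this happens exactly when it follows from \eqref{relations}.
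\end{Thm}

\begin{Cor}[Dimensions]\label{dimensions}
Fix $w\ge1$. For almost all $x$ in the sense of Theorem \ref{main}, and for both $\bullet=\cA$ and $\bullet=\cS$, the following hold.
\begin{enumerate}[\rm(1)]
\item The $2^w$ values $\zeta^{0,-x}_\bullet(\bk)$ with $\wt(\bk)\le w$ are linearly independent over $\bbQ$.
\item For $k\le w$, the values $\zeta^{x,-x}_\bullet(\bk)$ of weight $k$ span a space of dimension $h_k$, and the sum of these spaces is direct. The series $H(X)=\sum_kh_kX^k$ is determined by $h_0=1$ and
\[H(X)^2=\frac{1-X}{(1+X)(1-2X)}\,H(X^2),\]
so that $h_0,h_1,\ldots=1,0,1,1,3,4,9,15,31,\ldots$.
\end{enumerate}
\end{Cor}

These results fall short of the Kaneko--Zagier conjecture in two respects. They say nothing about $x=0$, where further relations appear. Also, the exceptional set is allowed to grow with $w$.

At the origin, the algebraic side of the conjecture is largely understood; see Seki \cite{seki} and the references there. Much less is known about linear independence. The existence of a non-zero finite multiple zeta value of positive weight was proved only recently by Matsusaka \cite{matsusaka}, and \cite{wolstenholme} shows that the value in weight $3$ is non-zero. Versions of the conjecture at roots of unity are formulated in \cite{sz,tasaka}. For Hurwitz zeta values of depth one, lower bounds for dimensions and for the number of irrational values are given in \cite{cm}, and a $p$-adic independence criterion in \cite{kp}.

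Our method has several sources. The proof of Theorem \ref{finite} is modelled on the theorems of Galochkin \cite{galochkin} and the Chudnovskys \cite{chudnovsky} on values of $G$-functions. The prime factors of an arithmetic progression take the place of the smallness of the argument. Congruences at many primes are also the input of \cite{matsusaka,wolstenholme}. The proof of Theorem \ref{symmetric} is a counting argument in the spirit of Bombieri--Pila \cite{bp}, with a choice of quotient borrowed from Faltings--W\"ustholz \cite{fw}. Both proofs end with a difference analogue of Shidlovskii's lemma \cite{shidlovskii}.

The paper is arranged as follows. Section \ref{sec:prelim} shows that both families of values solve the same difference equation. Section \ref{sec:systems} proves a zero estimate and arithmetic estimates for such equations. Sections \ref{sec:finite} and \ref{sec:symmetric} prove Theorems \ref{finite} and \ref{symmetric}, and Section \ref{sec:iso} deduces the remaining statements.

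\section{Preliminaries}\label{sec:prelim}
Throughout this section, $q$ and $w$ are fixed.

\subsection{Generating series}
Let $U$ be the free algebra on $y_1,y_2,\ldots$, with $\wt(y_k)=k$, modulo the words of weight greater than $w$. We write $\langle g,\bk\rangle$ for the coefficient of $y_{k_1}\cdots y_{k_r}$ in $g$. For a commutative ring $K$, let $G(K)$ be the set of $g\in U$ with coefficients in $K$ and constant term $1$ such that
\[\langle g,\bk\ast\bl\rangle=\langle g,\bk\rangle\langle g,\bl\rangle\qquad(\wt(\bk)+\wt(\bl)\le w).\]
By Hoffman \cite{hoffman97,hoffman00}, $\ast$ and deconcatenation make $\cR$ a graded Hopf algebra, defined over $\bbZ$. Over $\bbQ$ it is a polynomial algebra on homogeneous generators. Hence $G(K)$ is a group, and $G$ is a unipotent algebraic group over $\bbQ$. The homomorphisms from $G$ to the additive group are given by primitive elements, so they are the linear combinations of $\langle\cdot,(1)\rangle,\ldots,\langle\cdot,(w)\rangle$.

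The element
\[A(x)\coloneqq1+\sum_{k=1}^wy_kx^{-k}\]
lies in $G$. Let $\sigma$ be the anti-automorphism of $U$ with $\sigma(y_k)=(-1)^ky_k$. It preserves $G$, and $\sigma(A(x))=A(-x)$.

Let $Z_{\cS}(s,t)$ be the element of $U$ with coefficients $\zeta^{s,t}_{\cS}(\bk)$. Let $Z_p(s,t)$ be the element whose coefficients are the $p$-components of the $\zeta_{\cA}^{s,t}(\bk)$.

\begin{Lem}\label{series}
The limit defining $Z_{\cS}(s,t)$ exists locally uniformly for complex $s,t$ with $\Re s\ge-1/2$ and $\Re t\le1/2$, and it is $O(1+|s|+|t|)$ there. Both $Z=Z_{\cS}$ and $Z=Z_p$ take values in $G$ and satisfy $\sigma(Z(s,t))=Z(-t,-s)$. They also satisfy
\begin{equation}\label{shift}
Z(s,t)=A(s+1)Z(s+1,t),\qquad Z(s,t)=Z(s,t-1)A(t-1)
\end{equation}
whenever the argument of $A$ is invertible. Moreover, $Z_p(s,s+1)=1$.
\end{Lem}
\begin{proof}
By definition, $Z_{\cS}(s,t)$ is the limit of
\[P_L\coloneqq A(s+1)\cdots A(s+L)\,A(t-L)\cdots A(t-1).\]
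The products $A(s+1)\cdots A(s+L)$ and $A(t-L)\cdots A(t-1)$ are $O(\log^w2L)$, and
\[A(s+n)A(t-n)=1+O\bigl((1+|s|+|t|)n^{-2}\bigr).\]
Hence $P_n-P_{n-1}=O((1+|s|+|t|)n^{-2}\log^{2w}2n)$. This gives the convergence and the bound. Membership in $G$ and the formula for $\sigma$ hold already for $P_L$. In \eqref{shift} the two sides differ at level $L$ by one factor $1+O(1/L)$, which disappears in the limit.

On the finite side, put $Y(m)\coloneqq A(1)\cdots A(m-1)\in G(\bbF_p)$ for $1\le m\le p$. Then
\[Z_p(s,t)=Y(s_p+1)^{-1}Y(t_p).\]
For $s_p\ge t_p$ this follows by expanding $A(s_p)^{-1}\cdots A(t_p)^{-1}$ in geometric series. The formula gives all the assertions except the one on $\sigma$, which is the substitution $n\mapsto p-n$.
\end{proof}
In particular \eqref{relations} holds.

\begin{Rem}\label{taylor}
A multiple harmonic sum truncated at $L$ equals its $\ast$-regularized polynomial at $T=\log L+\gamma$, up to $O(L^{-1}\log^JL)$ for some $J$ \cite{ikz}. So each Taylor coefficient of $\langle P_L,\bk\rangle$ agrees up to $o(1)$ with that of the series $\zeta^{s,t,\ast}_{\widehat{\cS}}(\bk;T,T)$ of \cite[Section 2]{hk}. That series does not depend on $T$, so it is the Taylor series of $\zeta_{\cS}^{s,t}(\bk)$. This is not used below.
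\end{Rem}

\subsection{The difference equation}
Let
\[\mathcal X\coloneqq\{(h_0,\ldots,h_q)\in G^{q+1}\mid h_{q-u}=\sigma(h_u)\text{ for all }u\}.\]
The group $G^q$ acts on $\mathcal X$ by
\[(g\cdot h)_u\coloneqq g_uh_u\sigma(g_{q-u})\qquad(g=(g_1,\ldots,g_q),\ g_0\coloneqq1).\]
We identify $h$ with $h_0\otimes\cdots\otimes h_q$, viewed in the dual of the part of $\cR_q$ of weight at most $w$. The action then extends to a linear one, in which $g-1$ raises the weight. Let $V$ be the $\bbQ$-span of $\mathcal X(\bbQ)$.

Put $L_u(x)\coloneqq A(ux+1)\cdots A(ux+u)$, and let $B(x)\in\End(V)\otimes\bbQ(x)$ be the action of $L(x)\coloneqq(L_1(x),\ldots,L_q(x))$. By Lemma \ref{series}, each of the functions
\[F_{\cS}(x)\coloneqq\bigl(Z_{\cS}(ux,(u-q)x)\bigr)_{0\le u\le q},\qquad F_p(x)\coloneqq\bigl(Z_p(ux,(u-q)x)\bigr)_{0\le u\le q}\]
takes values in $\mathcal X$ and satisfies
\begin{equation}\label{equation}
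F(x)=B(x)F(x+1)
\end{equation}
as long as $ux+i$ is invertible for all $1\le i\le u\le q$.

\begin{Prop}\label{module}
\begin{enumerate}[\rm(1)]
\item The space $V$ is graded, and its dual is $\cR_{q,w}$.
\item The group $G^q(K)$ acts transitively on $\mathcal X(K)$ for every field $K\supset\bbQ$.
\item The elements $L(\xi)$, for $\xi\in\bbQ$ not a pole of $L$, generate a Zariski dense subgroup of $G^q$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The map $\bk_{(u)}\mapsto(-1)^{\wt(\bk)}\overleftarrow{\bk}_{(q-u)}$ is a graded involution of the polynomial algebra $\cR_q$. Choose homogeneous generators on which it acts by $\pm1$. Then $\cJ_q$ is generated by those with sign $-1$, and $\mathcal X$ is the affine space whose coordinates are the remaining generators of weight at most $w$. So an element of weight at most $w$ vanishes on $\mathcal X(\bbQ)$ exactly when it lies in $\cJ_q$.

(2) Given $h$, put $g_u=h_u$ for $u>q/2$ and $g_u=1$ for $u<q/2$. If $q$ is even, put $g_{q/2}=\exp(\frac12\log h_{q/2})$. Then $h=g\cdot(1,\ldots,1)$.

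(3) In characteristic $0$, a proper closed subgroup of a unipotent group lies in the kernel of a non-zero homomorphism to the additive group. Such a homomorphism sends $L(x)$ to
\[\sum_{u=1}^q\sum_{k=1}^wc_{u,k}\sum_{i=1}^u(ux+i)^{-k},\]
where not all $c_{u,k}$ are zero. Take the largest $u$ for which some $c_{u,k}$ is non-zero. This rational function has a pole at $-1/u$, so it is non-zero.
\end{proof}
Part (3) is a form of the known independence of harmonic sums as sequences; compare \cite{as}.

\section{Unipotent difference systems}\label{sec:systems}
\begin{Def}
A \emph{system} is a $\bbQ$-vector space $V$ of finite dimension $\mu$ together with $B(x)\in\End(V)\otimes\bbQ(x)$ such that
\begin{enumerate}[\rm(a)]
\item $B-1$ is strictly lower triangular in some basis of $V$;
\item $B(\infty)=1$, and all poles of $B$ are rational numbers in $[-1,0)$.
\end{enumerate}
A subspace $W\subset V$ is \emph{stable} if $B(\xi)W=W$ for every $\xi\in\bbQ$ that is not a pole.
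\end{Def}
The pair $(V,B)$ of Section \ref{sec:prelim} is a system. Quotients by stable subspaces and exterior powers of systems are again systems. We use a basis as in (a) to identify $V$ with $\bbQ^\mu$, and write $f^{(1)},\ldots,f^{(\mu)}$ for the coordinates of $f$. The first coordinate is invariant under $B$, so its kernel is a proper stable subspace. For $Q\in V\otimes\bbQ(x)$, put
\[(\partial Q)(x)\coloneqq B(x)Q(x+1).\]

\subsection{A zero estimate}
\begin{Lem}\label{constant}
Every $\bbQ(x)$-subspace $\mathcal W\subset V\otimes\bbQ(x)$ with $\partial\mathcal W\subset\mathcal W$ equals $W\otimes\bbQ(x)$ for a stable subspace $W$.
\end{Lem}
\begin{proof}
Let $\nu=\dim\mathcal W$. Let $\omega$ generate $\bigwedge^\nu\mathcal W$, scaled so that its first non-zero coordinate is $1$. Then $\partial\omega$ is a multiple of $\omega$. Comparing that coordinate gives $\partial\omega=\omega$.

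We show by induction on $i$ that $\omega^{(i)}$ is constant. If the earlier coordinates are constant, then $\rho(x)\coloneqq\omega^{(i)}(x)-\omega^{(i)}(x+1)$ vanishes at $\infty$ and has all its poles in $[-1,0)$. Suppose $\omega^{(i)}$ has a pole, and let $\xi_1$ and $\xi_2$ be its leftmost and rightmost poles in one class modulo $\bbZ$. Then $\rho$ has poles at $\xi_1-1$ and $\xi_2$. These differ by a positive integer, which is impossible. So $\omega^{(i)}$ is a polynomial. Then $\rho$ is a polynomial vanishing at $\infty$, so $\rho=0$ and $\omega^{(i)}$ is constant.

Thus $\mathcal W$ is defined over $\bbQ$, and stability follows from $\partial\mathcal W\subset\mathcal W$.
\end{proof}

\begin{Lem}\label{zero}
Let $Q\in V[x]$ be non-zero, of degree at most $L$. Let $W$ be the smallest stable subspace with $Q\in W[x]$, and put $\nu\coloneqq\dim W$. Then the determinant
\[\Delta_Q\coloneqq\det\nolimits_W(Q,\partial Q,\ldots,\partial^{\nu-1}Q)\in\bbQ(x)\]
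is non-zero. It has at most $\nu L+O(1)$ zeros counted with multiplicity, where the constant depends only on the system.
\end{Lem}
\begin{proof}
The span of all the $\partial^iQ$ is preserved by $\partial$. By Lemma \ref{constant} it equals $W\otimes\bbQ(x)$. Once some $\partial^iQ$ lies in the span of its predecessors, so do all later ones. Hence the first $\nu$ form a basis, and $\Delta_Q\ne0$.

If $b(x)$ is a common denominator of the entries of $B$, then $\Delta_Q(x)\prod_{i<\mu}b(x+i)^\mu$ is a polynomial. Since $B$ is bounded at $\infty$, its degree is at most $\nu L+\mu^2\deg b$.
\end{proof}

\subsection{Arithmetic estimates}
Let $M!_N$ denote the largest divisor of $M!$ composed of primes dividing $N$. Note that $M!_N\le N^M$.

\begin{Lem}\label{progression}
Let $b_0,\ldots,b_{M-1}$ be non-zero integers in arithmetic progression with difference $N\ge1$. Assume that $\gcd(b_0,N)=1$ and $|b_j|\le4NM$ for all $j$.
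\begin{enumerate}[\rm(1)]
\item We have $\lcm(b_0,\ldots,b_{M-1})\le(16eN^2)^M$.
\item Let $N\ge2$ and $K\ge1$. If $M$ is large in terms of $N$ and $K$, then the product of the primes $p>KM$ that divide some $b_j$ is at least $N^MM!_N\,e^{-2KM}$.
\end{enumerate}
\end{Lem}
\begin{proof}
No prime factor of $N$ divides any $b_j$. For $p\nmid N$ and $a\ge1$, the number of terms divisible by $p^a$ is $\lfloor M/p^a\rfloor$ or $\lfloor M/p^a\rfloor+1$. Put $P\coloneqq\prod_j|b_j|$.

(1) For $p\nmid N$ we get $v_p(P)\ge v_p(M!)+v_p(\lcm_jb_j)-\lfloor\log_pM\rfloor$. Therefore
\[\lcm_jb_j\le P\cdot\lcm(1,\ldots,M)\cdot\frac{M!_N}{M!}\le(4NM)^M\cdot4^M\cdot N^M(e/M)^M.\]

(2) The numbers $b_j/N$ are spaced by $1$ and have absolute value at least $1/N$. Treating the positive and the negative ones separately gives $P\ge N^{M-2}(M-2)!\,2^{-M}$.

For $p\nmid N$ we have $v_p(P)\le v_p(M!)+\log_p(4NM)$. So the primes $p\le KM$ contribute to $P$ a factor of at most
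\[\frac{M!}{M!_N}(4NM)^{\pi(KM)}=\frac{M!}{M!_N}e^{KM+o(M)},\]
by the prime number theorem. For large $M$, a prime $p>KM$ divides at most one term, and $p^2>4NM$. So such a prime divides $P$ at most once. As $\log2<K$, the claim follows.
\end{proof}

\begin{Lem}\label{height}
There is a constant $C$, depending only on the system, with the following property. Let $\alpha\in N^{-1}\bbZ$ with $|\alpha|\le2M$, and suppose that none of $\alpha,\ldots,\alpha+M-1$ is a pole. Then there is a positive integer $D\le(2N)^{CM}$ such that all the matrices
\[D\cdot B(\alpha+i)B(\alpha+i+1)\cdots B(\alpha+j-1)\qquad(0\le i\le j\le M)\]
have integer entries of absolute value at most $(2N)^{CM}$.
\end{Lem}
\begin{proof}
Let $N'$ be $N$ times a common denominator of the poles. For a pole $\xi$, the numbers $N'(\alpha+i-\xi)$ with $0\le i<M$ are non-zero integers in arithmetic progression, bounded by $4N'M$. After removing their common divisor with $N'$, Lemma \ref{progression} (1) bounds their least common multiple by $(2N)^{O(M)}$. The partial fraction expansion of $B$ now shows that the matrices $B(\alpha+i)-1$ have a common denominator of size $(2N)^{O(M)}$ and entries of size $(2N)^{O(1)}$.

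Any product of $\mu$ of these matrices is zero. So each product in the statement is a sum of at most $(M+1)^\mu$ products of fewer than $\mu$ of them.
\end{proof}

\section{The finite side}\label{sec:finite}
\begin{Prop}\label{finite_system}
Let $(V,B)$ be a system of dimension $\mu\ge2$, let $x_0\in\bbQ\cap[-1,0)$, and let $K\ge1$. Let $f_0\in V$ lie in no proper stable subspace, and put $f_j\coloneqq B(x_0-j)f_{j-1}$ for $j\ge1$. Then there is $N_1$ with the following property. If $\beta\in\bbQ$ has denominator $N\ge N_1$ and $\ell\in V^*$ is non-zero, then for infinitely many primes $p$ there is an integer $j$ with
\[0\le j\le p/K,\qquad j\equiv\beta\pmod p,\qquad\ell(f_j)\not\equiv0\pmod p.\]
\end{Prop}
\begin{proof}
Enlarging $K$ only strengthens the statement. So we may assume that, for large $p$ and $1\le j\le p/K$, the point $x_0-j$ is not congruent modulo $p$ to a pole of $B$. Since $f_0^{(1)}\ne0$, we may scale $f_0$ so that $f_j^{(1)}=1$ for all $j$. We may also assume that $\ell$ has integer coordinates.

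Put $\alpha\coloneqq x_0-\beta$. If $N_1$ is large, then $N\ge2$ and $\alpha+\bbZ$ contains no pole. Define
\[\ell_i\coloneqq\ell B(\alpha)\cdots B(\alpha+i-1)\qquad(i\ge0).\]
Suppose that the conclusion fails for $\beta$ and $\ell$. The constants $C_1,C_2$ below do not depend on $\beta$ or $\ell$. The parameter $M$ tends to infinity with $\beta$ and $\ell$ fixed.

By Lemma \ref{height}, there is $C_1\ge1$ such that, for large $m$, the forms $\ell_0,\ldots,\ell_{m-1}$ have a common denominator $D$ for which the coordinates of the $D\ell_i$ are at most $N^{C_1m}$ in absolute value. Put
\[\delta\coloneqq\frac1{8\mu^2C_1},\qquad L\coloneqq\Bigl\lceil\Bigl(1-\frac1\mu+\delta\Bigr)M\Bigr\rceil,\qquad m\coloneqq\lceil2\mu\delta M\rceil.\]
For large $M$ we have $L\le M$, $m\le M$ and
\begin{equation}\label{margin}
M-L-C_1m\ge\frac M{2\mu}.
\end{equation}

\emph{Step 1: the auxiliary polynomial.} We look for
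\[Q(x)=\sum_{n<L}c_n\binom{x_0-x}{n}\qquad(c_n\in\bbZ^\mu)\]
such that
\begin{equation}\label{parallel}
Q(x_0-j)=Q^{(1)}(x_0-j)f_j\qquad(0\le j<M).
\end{equation}
These are $(\mu-1)M$ linear equations in $\mu L\ge(\mu-1)M+\mu\delta M$ unknowns. By Lemma \ref{height}, they can be written with integer coefficients of size $e^{O(M)}$. Siegel's lemma gives a non-zero solution of size $e^{O(M)}$.

Since $|\binom{\beta-i}{n}|\le2^{2M+|\beta|+1}$ for $0\le i,n<M$, there is $C_2$ such that the sum of the absolute values of the coordinates of $Q(\alpha+i)$ is at most $e^{C_2M}$ for $0\le i<m$.

\emph{Step 2: vanishing on the orbit of $\alpha$.} Fix $0\le i<m$. The number $\binom{\beta-i}{n}$ is integral at the primes not dividing $N$, and its denominator divides $N^nn!_N$. Hence
\[I_i\coloneqq N^LM!_N\,D\,\ell_i(Q(\alpha+i))\]
is an integer, and $|I_i|\le N^{L+C_1m}M!_N\,e^{C_2M}$.

Let $p>2KM$ be a prime dividing one of the integers $N(i+j-\beta)$ with $0\le j<M$. Then $i+j\equiv\beta$ and $i+j\le p/K$. By our assumption, $\ell(f_{i+j})\equiv0\pmod p$ once $M$ is large. We also have $\alpha\equiv x_0-i-j$. The binomial polynomials in $Q$ are $p$-integral because $p>L$. So \eqref{parallel} gives
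\[\ell_i(Q(\alpha+i))\equiv\ell B(x_0-i-j)\cdots B(x_0-j-1)Q(x_0-j)=Q^{(1)}(x_0-j)\,\ell(f_{i+j})\equiv0\pmod p.\]
Thus $p$ divides $I_i$. By Lemma \ref{progression} (2), the product of these primes is at least $N^MM!_N\,e^{-4KM}$.

Choose $N_1$ so that $\log N_1>2\mu(C_2+4K)$. By \eqref{margin}, this product then exceeds $|I_i|$. Therefore
\begin{equation}\label{vanishing}
\ell_i(Q(\alpha+i))=0\qquad(0\le i<m).
\end{equation}

\emph{Step 3: counting zeros.} Since $\deg Q<M$, we have $Q(x_0-j)\ne0$ for some $0\le j<M$. So the space $W$ of Lemma \ref{zero} contains $f_j$ for this $j$, and hence contains $f_0$. Thus $W=V$.

For $\mu\le j<M$, all the vectors $(\partial^nQ)(x_0-j)$ with $n<\mu$ are multiples of $f_j$, by \eqref{parallel}. So $\Delta_Q$ vanishes at $x_0-j$ to order at least $\mu-1$. For $0\le i\le m-\mu$, all the vectors $(\partial^nQ)(\alpha+i)$ with $n<\mu$ lie in the kernel of $\ell_i\ne0$, by \eqref{vanishing}. So $\Delta_Q(\alpha+i)=0$. These points are distinct because $\beta\notin\bbZ$. Lemma \ref{zero} now gives
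\[(\mu-1)M+m\le\mu L+O(1).\]
This says that $2\mu\delta M\le\mu\delta M+O(1)$, which is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We use the system of Section \ref{sec:prelim}, whose dimension is at least $2$. Take
\[x_0=-1/q,\qquad f_0=(1,\ldots,1)\in\mathcal X(\bbQ),\qquad K=3q^2.\]
A stable subspace is preserved by $G^q$, by Proposition \ref{module} (3). So by Proposition \ref{module} (2), no proper stable subspace contains $f_0$.

At $x=x_0$, each of our $q+1$ points has $t=s+1$. Hence $F_p(x_0)=f_0$ by Lemma \ref{series}. For $1\le j\le p/K$ and $1\le i\le u\le q$, the integer
\[q\bigl(u(x_0-j)+i\bigr)=-u-q(uj-i)\]
is non-zero and has absolute value less than $p$. So \eqref{equation} gives $F_p(x_0-j)\equiv f_j$ for $0\le j\le p/K$ and large $p$.

If $x$ has denominator at least $N_0\coloneqq qN_1$, then $\beta\coloneqq x_0-x$ has denominator at least $N_1$. Let $\ell\in\cR_{q,w}=V^*$ be non-zero. For the infinitely many primes given by Proposition \ref{finite_system}, the $p$-component of $Z_{\cA}^x(\ell)$ is $\ell(F_p(x))\equiv\ell(f_j)\not\equiv0$.
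\end{proof}

\section{The symmetric side}\label{sec:symmetric}
\begin{Prop}\label{real_system}
Let $(V,B)$ be a system of dimension $\mu\ge2$. Let $F$ be a $(V\otimes\bbC)$-valued solution of \eqref{equation}. Assume that $F$ is holomorphic and of polynomial growth on $\Re x\ge0$ and real on the real axis, and that $F(0)\notin W\otimes\bbR$ for every proper stable subspace $W$. Let $J$ be the number of $\alpha\in N^{-1}\bbZ\cap[0,1)$ for which the coordinates of $F(\alpha)$ are linearly dependent over $\bbQ$. Then
\[J=O\bigl(N^{1-1/(3\mu^3)}\bigr),\]
where the constant depends only on the system.
\end{Prop}
\begin{proof}
Assume $J\ge1$. For each of the $J$ points, choose a non-zero $\ell_\alpha\in V^*$ with $\ell_\alpha(F(\alpha))=0$. For $x=\alpha+j$ with $j\ge0$, put
\[\ell_x\coloneqq\ell_\alpha B(\alpha)\cdots B(\alpha+j-1).\]
Then $\ell_x(F(x))=0$.

\emph{Step 1: choice of a quotient.} For a stable subspace $V_0$, let $J(V_0)$ be the number of $\alpha$ with $\ell_\alpha|_{V_0}=0$. Choose a proper stable subspace $V_0$ for which $\lambda\coloneqq J(V_0)/\dim(V/V_0)$ is maximal. Comparison with the zero subspace gives $\lambda\ge J/\mu$. From now on we keep only the $\alpha$ with $\ell_\alpha|_{V_0}=0$, and we work in $\overline V\coloneqq V/V_0$, of dimension $\bar\mu$.

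Let $W\subset\overline V$ be stable of dimension $\nu\ge1$. By maximality, at most $\lambda(\bar\mu-\nu)$ of our $\lambda\bar\mu$ forms vanish on $W$. Hence
\begin{equation}\label{semistable}
\#\{\alpha\mid\ell_\alpha|_W\ne0\}\ge\nu J/\mu.
\end{equation}

Choose a basis of $\overline V$ as in (a), and write $F$ also for its image in $\overline V\otimes\bbC$. The coordinate $F^{(1)}$ has period $1$, so it extends to an entire function. It has polynomial growth on a period strip, so it is constant. It is non-zero by the hypothesis on $F(0)$, and we scale $F$ so that $F^{(1)}=1$. In particular $\bar\mu\ge2$, since $\ell_\alpha(F(\alpha))=0$.

\emph{Step 2: the auxiliary polynomial.} Put
\[\kappa\coloneqq11\mu N/J,\qquad R\coloneqq\lceil(e\kappa)^{2\mu^3}\rceil.\]
We let an integer $n$ tend to infinity with everything else fixed, and put
\[M\coloneqq Rn,\qquad L\coloneqq\Bigl\lfloor\frac{Jn}{2\mu}\Bigr\rfloor,\qquad T\coloneqq\Bigl\lceil\Bigl(1+\frac1\mu\Bigr)L\Bigr\rceil,\qquad H\coloneqq\lceil R^{L/(2\mu)}\rceil.\]
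Consider the polynomials
\[Q(x)=\sum_{i<L}c_i\binom{N(x-M)}{i}\]
whose coefficients $c_i\in\bbZ^{\bar\mu}$ have entries bounded by $H$. They take integer values on $N^{-1}\bbZ$.

Write $x=M+nz$. For $1\le\rho\le R$, the disc $|z|\le\rho$ lies in $\Re x\ge0$, and $F=e^{o(n)}$ on it. Since $L\le Nn$ and $4e<11$, on this disc we have
\[\Bigl|\binom{N(x-M)}i\Bigr|\le\frac{(2Nn\rho)^L}{L!}\le(\kappa\rho)^L\qquad(i<L)\]
for large $n$. For $2\le a\le\bar\mu$, expand
\[Q^{(a)}(x)-Q^{(1)}(x)F^{(a)}(x)=\sum_{j\ge0}g_{a,j}z^j.\]
Each $g_{a,j}$ is a real linear form in the entries of the $c_i$. Cauchy's inequality gives
\begin{equation}\label{cauchy}
|g_{a,j}|\le H(\kappa\rho)^L\rho^{-j}e^{o(n)}\qquad(1\le\rho\le R).
\end{equation}

There are $\bar\mu L$ unknowns and $(\bar\mu-1)T$ forms $g_{a,j}$ with $j<T$. The ratio of these two numbers has limit at least $\mu^2/(\mu^2-1)$, so it is at least $1+\mu^{-2}$ for large $n$. Apply the box principle to the vectors of unknowns with entries in $\{0,\ldots,H\}$, using \eqref{cauchy} with $\rho=1$. We obtain $Q\ne0$ with
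\[|g_{a,j}|\le H^{-1/\mu^2}\kappa^Le^{o(n)}\le\kappa^LR^{-L/(2\mu^3)}e^{o(n)}\qquad(j<T).\]
By \eqref{cauchy} with $\rho=R$, we also have
\[\sum_{j\ge T}|g_{a,j}|\le H\kappa^LR^{L-T}e^{o(n)}\le\kappa^LR^{-L/(2\mu)}e^{o(n)}.\]
By the choice of $R$, it follows that
\begin{equation}\label{small}
\|Q(x)-Q^{(1)}(x)F(x)\|\le e^{-L+o(n)}\qquad(M\le x\le M+n).
\end{equation}

\emph{Step 3: vanishing.} Let $C$ be the constant of Lemma \ref{height} for the original system $V$, and suppose that
\begin{equation}\label{toomany}
J>2\mu C(R+1)\log2N.
\end{equation}
Let $x=\alpha+j$ with $M\le j<M+n$. By Lemma \ref{height}, some positive multiple $\ell_x'$ of $\ell_x$ has integer coordinates on $\overline V$ of size $O((2N)^{C(R+1)n})$, with an implied constant independent of $n$. The integer
\[\ell_x'(Q(x))=\ell_x'\bigl(Q(x)-Q^{(1)}(x)F(x)\bigr)\]
tends to $0$ uniformly in $x$, by \eqref{small} and \eqref{toomany}. So $\ell_x(Q(x))=0$ at all these points when $n$ is large.

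\emph{Step 4: counting zeros.} Apply Lemma \ref{zero} to $Q$ in the system $\overline V$, and let $W$ and $\nu$ be as in that lemma. Suppose $\ell_\alpha|_W\ne0$ and $M\le j\le M+n-\mu$. Then $\ell_{\alpha+j}$ is non-zero on $W$, and it kills $(\partial^iQ)(\alpha+j)$ for all $i<\nu$. So $\Delta_Q(\alpha+j)=0$. By \eqref{semistable},
\[\frac{\nu J}\mu(n-\mu)\le\nu L+O(1)\le\frac{\nu Jn}{2\mu}+O(1),\]
which is false for large $n$.

Hence \eqref{toomany} fails. This gives $J^{2\mu^3+1}=O(N^{2\mu^3}\log2N)$, with a constant depending only on the system. Since $2\mu^3+1<3\mu^3$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Let $\theta=(\theta_1,\ldots,\theta_d)$ be a basis of $E$. Consider the system $(V\otimes\bbQ^d,B\otimes1)$, which does not depend on $E$, and the function $F\coloneqq F_{\cS}\otimes\theta$. By Lemma \ref{series} and \eqref{equation}, $F$ is a solution with the analytic properties required in Proposition \ref{real_system}.

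Suppose that $W$ is stable and that $F(0)\in W\otimes\bbR$. By Proposition \ref{module} (3) and (2), $W\otimes\bbR$ contains $v\otimes\theta$ for every $v\in V$. The $\theta_i$ are linearly independent over $\bbQ$, so no non-zero rational linear form kills all these vectors. Hence $W=V\otimes\bbQ^d$.

Proposition \ref{real_system} therefore applies. The coordinates of $F(x)$ are the images of a basis of $E\otimes\cR_{q,w}$ under the map in the theorem.
\end{proof}

\section{The correspondence and the dimensions}\label{sec:iso}
\begin{proof}[Proof of Theorem \ref{main}]
At most $N_0^2$ rational numbers in $[0,1)$ have denominator less than $N_0$. Discard these, together with the exceptional points of Theorem \ref{symmetric} for $E=\bbQ$. At every remaining point, both $Z^x_{\cA}$ and $Z^x_{\cS}$ are injective on $\cR_{q,w}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimensions}]
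Part (1) is the case $q=1$, in which the factor $u=0$ gives an isomorphism $\cR\simeq\cR_1/\cJ_1$.

For (2), take $q=2$. Then $\cR_2/\cJ_2\simeq\cR\otimes(\cR/\cJ)$, where $\cJ$ is the ideal generated by the elements $\bk-(-1)^{\wt(\bk)}\overleftarrow{\bk}$. The values $\zeta_\bullet^{x,-x}$ come from the second factor. So it suffices to compute the Hilbert series $H$ of $\cR/\cJ$.

Choose homogeneous polynomial generators of $\cR$ on which the involution $\bk\mapsto(-1)^{\wt(\bk)}\overleftarrow{\bk}$ acts by $\pm1$. Those with sign $+1$ generate an algebra with Hilbert series $H$. Let $H_-$ be the Hilbert series of the algebra generated by the others. There are $2^{k-1}$ indices of weight $k\ge1$, and $2^{\lfloor k/2\rfloor}$ of them are palindromic. Computing the graded dimension of $\cR$ and the graded trace of the involution, we get
\[H(X)H_-(X)=\frac{1-X}{1-2X},\qquad\frac{H(X)H_-(X^2)}{H_-(X)}=\frac{1-X}{1-2X^2}.\]
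Eliminating $H_-$ gives the stated equation.
\end{proof}

\begin{Rem}
At the origin one must reduce modulo $\zeta(2)$ to obtain a correspondence. At almost all points this reduction loses nothing. To see this, apply Theorem \ref{symmetric} with $E$ the span of $1$ and the multiple zeta values of weight at most $w$. Let $x$ be non-exceptional, and let $f\in\cR_{q,w}$ be homogeneous of weight $k$. Suppose that
\[Z^x_{\cS}(f)=\zeta(2)\sum_iz_iZ_{\cS}^x(g_i),\]
where each $z_i$ is $1$ or a multiple zeta value, each $g_i$ is homogeneous, and $\wt(z_i)+\wt(g_i)=k-2$. Then $1\otimes f=\sum_i\zeta(2)z_i\otimes g_i$ in $E\otimes\cR_{q,w}$. Comparing the components of weight $k$ in the second factor gives $f=0$.
\end{Rem}

\begin{Rem}
Neither argument reaches a prescribed point such as $x=0$. Section \ref{sec:finite} needs $\log N$ to exceed a constant that depends on $w$, and Section \ref{sec:symmetric} needs relations at many points at once.
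\end{Rem}

\end{document}
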